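# A short proof of the Laustsen–Skillicorn theorem on extensions of $\mathscr B(E)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laustsen and Skillicorn proved that the algebra of bounded operators on Read's Banach space has a singular extension that splits algebraically but is not admissible. They also proved that this algebra has homological bidimension at least two. Their proofs rest on a strengthening of Read's analysis of the operators on his space. We prove both theorems directly from the definition of the space, without using that analysis. Its main technical step is replaced by the pairing of one vector with one functional.

## 1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. An *extension* of a Banach algebra $\mathscr B$ is a continuous surjective homomorphism $p\colon\mathscr A\to\mathscr B$ from a Banach algebra. It is *singular* if $\ker p$ has zero product. It *splits algebraically*, *splits strongly*, or is *admissible* if $p$ has a right inverse that is, respectively, a homomorphism, a continuous homomorphism, or a bounded linear map.

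Throughout, $E$ is Read's space [R], defined in Section 3. We prove the two theorems of [LS1].

**Theorem A.** *There is a singular extension $\mathscr A\to\mathscr B(E)$, with $\mathscr A$ unital, that splits algebraically but is not admissible. In particular, it does not split strongly.*

**Theorem B.** *There are a one-dimensional Banach $\mathscr B(E)$-bimodule $X$ and a linear injection of $\mathscr B(\ell_2)$ into the continuous Hochschild cohomology group $\mathscr H^2(\mathscr B(E),X)$. Hence $\mathscr B(E)$ has homological bidimension at least two.*

Theorem A settled a problem left open by Bade, Dales and Lykova [BDL], and Theorem B answered a question of Helemskii.

**Previous proofs.** The known proof is spread over three papers.

1. Read writes $E=Y/N$, computes the bipolar of $N$ in $Y^{**}$, and identifies $E^{**}/E$ with a Hilbert space [R, Lemmas 3.6.4 and 3.7]. He then determines the form of the operators induced on $E^{**}/E$ [R, Lemma 4.1], which [LS2] calls his "main technical achievement". This development takes about fifteen pages.
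2. Quoting these lemmas, Laustsen and Skillicorn [LS2] construct a strongly split homomorphism from $\mathscr B(E)$ onto $\ell_2^\sim$, the unitization of $\ell_2$ with zero product.
3. In [LS1] they quote that result and pull back extensions and cocycles of $\ell_2^\sim$.

I know of no other proof for Read's space. The recent realization theorem of Liu and Shen [LiS, Theorem 1.1], applied to $\ell_2^\sim$, supplies step 2 for a different space, but it requires a construction of Argyros–Haydon type.

**What is new.** The contribution is a short, complete proof, based on two simplifications.

- We work with evaluation maps $C_k$ defined on the quotient $E$ itself. Their limit identifies $E^{**}/E$ with no computation of a bipolar. It also expresses each matrix coefficient of an induced operator as a scalar double limit.
- To show that such a coefficient vanishes, we pair an alternating sum of vectors with an alternating sum of evaluations (Lemma 4). Read's matrix form then follows by a few lines of linear algebra.

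The same approach gives a one-paragraph proof of the admissible counterpart of Theorem A, due to Kania, Laustsen and Skillicorn [KLS] (Section 7).

**What is borrowed.** The space is Read's, as is the plan of using incomparable norms to restrict the action on $E^{**}/E$. Lemma 1 is James's classical argument [J], in the setting of [R, §2]. Alternating sums and interlaced limits are standard tools in nonreflexive spaces. The operators $T_\xi$ come from [R, LS2]. The quotient map $\ell_1\to\ell_2$ and the cocycles in Section 6 are used as in [LS1]. Everything needed from these sources is proved below, and only textbook facts are quoted.

## 2. James-like spaces

Let $B$ be a Banach space with a normalized 1-symmetric basis $(e_k)$, containing no copy of $c_0$. Put
$$\sigma_m=e_1+\dots+e_m,\qquad \phi_B(n)=\|\sigma_n\|_B.$$
For a scalar sequence $u$ and a finite set $P=\{k_1<\dots<k_n\}\subset\mathbb N$, define
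$$D_Pu=\sum_{r=1}^n|u(k_r)-u(k_{r+1})|^2e_r\in B,\qquad \|u\|=\sup_P\|D_Pu\|_B^{1/2},$$
with the convention $u(k_{n+1})=0$. The *James-like space* $JB$ is the Banach space $\{u\in c_0:\|u\|<\infty\}$.

We also regard $e_k$ and $\sigma_m$ as scalar sequences, and write $\mathbf 1=(1,1,\dots)$. Then $\|u\|_\infty\le\|u\|$ and $\|\sigma_m\|=\|\mathbf 1\|=1$.

**Lemma 1.** *We have $(JB)^{**}=JB\oplus\mathbb K\mathbf 1$, with the norm above, and $\sigma_m\to\mathbf 1$ in the weak-star topology.*

*Proof.* Suppose $\|u\|<\infty$. Let $D'_Pu$ be $D_Pu$ without its last term, and put
$$\varepsilon_m=\sup\{\|D'_Pu\|_B:\min P>m\}.$$
If $\varepsilon_m\not\to0$, there are successive sets $P_1<P_2<\cdots$ with $\inf_i\|D'_{P_i}u\|_B>0$. Shifted copies of $D'_{P_1}u,\dots,D'_{P_i}u$ are disjoint pieces of $D_{P_1\cup\dots\cup P_i}u$. They form a block sequence in $B$ that is bounded below and has partial sums bounded by $\|u\|^2$. By unconditionality it spans a copy of $c_0$, a contradiction.

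Thus $\varepsilon_m\to0$. In particular $u$ converges, so $u\in JB\oplus\mathbb K\mathbf 1$. If $u\in JB$, then
$$\|u1_{(m,\infty)}\|^2\le\varepsilon_m+2\sup_{k>m}|u(k)|^2\longrightarrow0.$$
Also $\sup_m\|u1_{[1,m]}\|=\|u\|$ for every sequence $u$. Hence $(e_k)$ is a monotone basis of $JB$.

If $u_1,\dots,u_n$ are disjointly supported, each difference involves at most two of them. So $D_P(\sum u_i)\le2\sum D_Pu_i$ coordinatewise, and $\|\sum u_i\|^2\le2\sum\|u_i\|^2$. Bounded block sequences are therefore weakly null, that is, the basis is shrinking.

For a monotone shrinking basis, the bidual is the space of sequences with bounded truncations, normed by the supremum of their norms, and each element is the weak-star limit of its truncations [LT, Proposition 1.b.2]. The lemma follows. ∎

**Lemma 2.** *For $m_1<\dots<m_n$, $k_1<\dots<k_n$ and $u\in JB$,*
$$\Big\|\sum_{s=1}^n(-1)^s\sigma_{m_s}\Big\|\le\sqrt{\phi_B(n)},\qquad 
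\Big|\sum_{r=1}^n(-1)^ru(k_r)\Big|\le\frac{n\|u\|}{\sqrt{\phi_B(n)}}.$$

*Proof.* The first sum takes only the values $0$ and $(-1)^n$, changes value $n$ times, and is eventually zero. Each $D_P$ therefore sends it to a vector of zeros and at most $n$ ones.

For the second inequality, put $P=\{k_1,\dots,k_n\}$ and $\Delta_r=u(k_r)-u(k_{r+1})$. Averaging $D_Pu$ over the cyclic permutations of its $n$ coordinates gives
$$\frac{\phi_B(n)}n\sum_r|\Delta_r|^2\le\|u\|^2.$$
The alternating sum equals $-\sum_{r\text{ odd}}\Delta_r$, so Cauchy–Schwarz finishes the proof. ∎

## 3. Read's space and its evaluation maps

We follow the definition in [LS2, §2], which corrects a misprinted sign in [R]. Let $G$ be the Hilbert space with orthonormal basis
$$\Gamma=\{b_0\}\cup\{\alpha_n,\beta_n,\gamma_n,\delta_n,x_n,y_n:n\in\mathbb N\}.$$
Write $g_b$ for the $b$-th coordinate of $g\in G$. Partition $\Gamma$ into the following classes, which we call *colours*:
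$$t_0=\{b_0,\beta_1,\beta_2,\dots\},\qquad t_1=\{\gamma_n,\delta_n:n\in\mathbb N\},$$
and all the singletons $\{\alpha_n\}$, $\{x_n\}$, $\{y_n\}$.

To each colour $t$ attach a space $B_t$ as in Section 2. The family is required to be *incomparable*: with $\phi_t=\phi_{B_t}$ and $\mu_t(n)=\inf_{t'\ne t}\phi_{t'}(n)$,
$$\inf_n\frac{\phi_t(n)}{\mu_t(n)}=0\quad\text{for every colour }t.\tag{1}$$
Our proof applies to every such family. An explicit one is given in Section 7.

Let $H=\overline{\operatorname{span}}\{b_0,x_n,y_n:n\in\mathbb N\}$. Define a projection $\pi$ of $G$ onto $H$ by
$$\pi\alpha_n=x_n-y_n,\qquad \pi\beta_n=\pi\gamma_n=x_n+y_n,\qquad \pi\delta_n=2^{-n}b_0-x_n+y_n.$$
It is bounded because the vectors $x_n\pm y_n$ are orthogonal of norm $\sqrt2$, and $(2^{-n})\in\ell_2$.

Put $J_b=JB_t$ for $b\in t$, and write $u\otimes g=(g_bu)_{b\in\Gamma}$. *Read's space* is $E=Y/N$, where
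$$Y=\Big(\bigoplus_{b\in\Gamma}J_b\Big)_{\ell_2},\qquad N=\overline{\operatorname{span}}\{e_k\otimes(b-\pi b):k\in\mathbb N,\ b\in\Gamma\}.$$
Let $Q\colon Y\to E$ be the quotient map. Since $\|\sigma_m\otimes g\|=\|g\|$, linearity and continuity give
$$Q(u\otimes g)=Q(u\otimes\pi g)\qquad(u\in c_{00},\ g\in G).\tag{2}$$

For $w=(w_b)\in Y$, put $w(k)=(w_b(k))_b\in G$. The map $w\mapsto\pi w(k)$ vanishes on $N$, so it defines an *evaluation map*
$$C_k\colon E\to H,\qquad C_kQw=\pi w(k).$$
We have $\|C_k\|\le\|\pi\|$. By dominated convergence, $C_kz\to0$ for every $z\in E$.

**Lemma 3.** *There is a bounded unital homomorphism $T\mapsto\widehat T$ from $\mathscr B(E)$ to $\mathscr B(H)$ such that*
$$f(\widehat T\pi g)=\lim_k\lim_m f\big(C_kTQ(\sigma_m\otimes g)\big)\qquad(f\in H^*,\ g\in G).\tag{3}$$

*Proof.* Let $w\in Y^{**}=(\bigoplus J_b^{**})_{\ell_2}$. By Lemma 1, the limits $g_b=\lim_kw_b(k)$ exist and satisfy $|g_b|\le\|w_b\|$. Thus $g\in G$ and $w-\mathbf 1\otimes g\in Y$.

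Define a contraction $j\colon G\to E^{**}$ by
$$jg=Q^{**}(\mathbf 1\otimes g)=\text{weak}^*\text{-}\lim_mQ(\sigma_m\otimes g).$$
By (2), $j=j\pi$. Since $Q^{**}$ is onto, it follows that $E^{**}=E+jH$.

For $h\in H$ and $m\ge k$ we have $C_kQ(\sigma_m\otimes h)=h$, so $C_k^{**}jh=h$. Consequently the maps $C_k^{**}\colon E^{**}\to H$ converge pointwise to a bounded operator $L$, and
$$L(z+jh)=h\qquad(z\in E,\ h\in H).$$
Set $\widehat T=LT^{**}j|_H$. This gives (3) and $\widehat I=I$. As $T^{**}E\subseteq E$, we have $LT^{**}=\widehat TL$. Hence $\widehat{ST}=\widehat S\,\widehat T$. ∎

## 4. Operators preserve colours

For a colour $t$, let $H_t=\overline{\operatorname{span}}\{\pi b:b\in t\}$.

**Lemma 4.** *For every $T\in\mathscr B(E)$ and every colour $t$, we have $\widehat TH_t\subseteq H_t$.*

*Proof.* Let $b\in t$, and let $f\in H^*$ vanish on $H_t$. We must show that $c=f(\widehat T\pi b)$ is zero. Put $a(k,m)=f(C_kTQ(\sigma_m\otimes b))$. Then
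$$\lim_k\lim_m a(k,m)=c,\qquad \lim_k a(k,m)=0\ \text{ for each }m.\tag{4}$$

For $k_1<m_1<\dots<k_n<m_n$, consider
$$z=\sum_{s=1}^n(-1)^sQ(\sigma_{m_s}\otimes b)\in E,\qquad F=\sum_{r=1}^n(-1)^rf\circ C_{k_r}\in E^*.$$
Lemma 2 gives $\|z\|\le\sqrt{\phi_t(n)}$. The functional $F$ involves only the other colours:
$$F(Qw)=\sum_{b'\notin t}f(\pi b')\sum_{r=1}^n(-1)^rw_{b'}(k_r)\qquad(w\in Y).$$
So Lemma 2 and Cauchy–Schwarz give $\|F\|=\|FQ\|\le n\|f\pi\|/\sqrt{\mu_t(n)}$. Therefore
$$\Big|\sum_{r,s=1}^n(-1)^{r+s}a(k_r,m_s)\Big|=|F(Tz)|\le n\,\|f\pi\|\,\|T\|\sqrt{\phi_t(n)/\mu_t(n)}.$$

Keep $n$ fixed, and let $m_n,k_n,m_{n-1},k_{n-1},\dots,m_1,k_1$ tend to infinity one at a time, in that order. By (4), $a(k_r,m_s)$ tends to $c$ if $r\le s$, and to $0$ if $r>s$. Since $\sum_{1\le r\le s\le n}(-1)^{r+s}=\lceil n/2\rceil$, we obtain
$$|c|\le2\|f\pi\|\,\|T\|\sqrt{\phi_t(n)/\mu_t(n)}.$$
This holds for every $n$, so $c=0$ by (1). ∎

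## 5. A point derivation onto $\ell_2$

**Proposition 5.** *There are bounded linear maps $\theta\colon\mathscr B(E)\to\mathbb K$ and $d\colon\mathscr B(E)\to\ell_2$ such that*
$$\theta(I)=1,\qquad\theta(ST)=\theta(S)\theta(T),\qquad d(ST)=\theta(S)\,dT+\theta(T)\,dS.\tag{5}$$
*There is also a bounded linear map $\xi\mapsto T_\xi$ from $\ell_2$ to $\mathscr B(E)$ such that*
$$\theta(T_\xi)=0,\qquad dT_\xi=\xi,\qquad T_\xi T_\eta=0.\tag{6}$$

*Proof.* Embed $\ell_2$ in $H$ by $\iota\xi=\sum_n\xi_n(x_n+y_n)$. Fix $T\in\mathscr B(E)$ and apply Lemma 4 to each colour.

The singleton colours show that $x_n$, $y_n$ and $x_n-y_n$ are eigenvectors of $\widehat T$. Hence $\widehat T$ acts as a scalar $\lambda_n$ on $\operatorname{span}\{x_n,y_n\}$.

The colour $t_0$ gives $\widehat Tb_0=\lambda b_0+\iota\xi$ for unique $\lambda\in\mathbb K$ and $\xi\in\ell_2$.

The colour $t_1$ gives
$$(\lambda-\lambda_n)b_0+\iota\xi=2^n(\widehat T-\lambda_nI)\pi\delta_n\in H_{t_1}.$$
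Here $\iota\xi\in H_{t_1}$. But $b_0\notin H_{t_1}$, since $b_0+\sum_n2^{-n-1}(x_n-y_n)$ is orthogonal to $H_{t_1}$ and not to $b_0$. So $\lambda_n=\lambda$ for all $n$.

Set $\theta(T)=\lambda$ and $dT=\xi$. These maps are bounded and linear, and
$$\widehat Th=\theta(T)h+h_{b_0}\,\iota(dT)\qquad(h\in H).$$
Since $(\iota\xi)_{b_0}=0$ for all $\xi$, Lemma 3 yields (5).

For $\xi\in\ell_2$, define $R_\xi\colon Y\to Y$ by
$$(R_\xi w)_{\beta_n}=\xi_nw_{b_0},\qquad (R_\xi w)_{\gamma_n}=\xi_n\sum_m2^{-m}w_{\delta_m},$$
with all other components zero. Each formula stays within one colour, so Cauchy–Schwarz gives $\|R_\xi\|\le\|\xi\|$. The input and output components are disjoint, so $R_\xi R_\eta=0$.

Since $(\pi g)_{b_0}=g_{b_0}+\sum_m2^{-m}g_{\delta_m}$, equation (2) gives
$$QR_\xi(u\otimes g)=(\pi g)_{b_0}\,Q(u\otimes\iota\xi)\qquad(u\in c_{00},\ g\in G).$$
Taking $g=b-\pi b$ shows that $R_\xi N\subseteq N$. Thus $R_\xi$ induces an operator $T_\xi$ on $E$, linear in $\xi$, with $\|T_\xi\|\le\|\xi\|$ and $T_\xi T_\eta=0$. Taking $g=b_0$ and using (3) shows that $\widehat{T_\xi}b_0=\iota\xi$. This proves (6). ∎

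## 6. Proofs of the theorems

Fix a bounded linear surjection $q\colon\ell_1\to\ell_2$ and a linear right inverse $\rho$ of $q$. No linear right inverse of $q$ is bounded, because $\ell_2$ does not embed in $\ell_1$.

**Proof of Theorem A.** Let
$$\mathscr A=\{(T,v)\in\mathscr B(E)\oplus_1\ell_1:qv=dT\},$$
with product
$$(S,v)(T,v')=\big(ST,\ \theta(S)v'+\theta(T)v\big).$$
The character $\theta$ has norm one. So by (5), $\mathscr A$ is a Banach algebra with unit $(I,0)$.

The map $p(T,v)=T$ is a continuous homomorphism, and its kernel $\{0\}\oplus\ker q$ has zero product. By (5), $T\mapsto(T,\rho\,dT)$ is a homomorphism, and it is a right inverse of $p$. Thus $p$ is a singular extension that splits algebraically.

If $T\mapsto(T,\Lambda T)$ were a bounded linear right inverse of $p$, then $q\Lambda T_\xi=dT_\xi=\xi$. So $\xi\mapsto\Lambda T_\xi$ would be a bounded linear right inverse of $q$, which is impossible. ∎

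Recall that $\mathscr H^2(\mathscr B(E),X)$ is the space of bounded bilinear maps $\Upsilon$ into $X$ satisfying the cocycle identity
$$R\cdot\Upsilon(S,T)-\Upsilon(RS,T)+\Upsilon(R,ST)-\Upsilon(R,S)\cdot T=0,$$
modulo the coboundaries
$$\partial\Omega(S,T)=S\cdot\Omega T-\Omega(ST)+\Omega S\cdot T$$
of bounded linear maps $\Omega\colon\mathscr B(E)\to X$. Write $\langle\xi,\eta\rangle=\sum_n\xi_n\eta_n$.

**Proof of Theorem B.** Let $X=\mathbb K$, with both actions given by $\theta$. For $U\in\mathscr B(\ell_2)$, put
$$\Upsilon_U(S,T)=\langle U\,dS,dT\rangle.$$
By (5) this is a cocycle, and it depends linearly on $U$. If $\Upsilon_U=\partial\Omega$, then (6) gives
$$\langle U\xi,\eta\rangle=\partial\Omega(T_\xi,T_\eta)=0\qquad(\xi,\eta\in\ell_2),$$
so $U=0$. Hence $U\mapsto[\Upsilon_U]$ is injective. ∎

## 7. Two supplements

**An explicit incomparable family.** The family $(B_t)$ is part of the definition of $E$. For completeness, here is one.

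Let $n_0=2$ and $n_r=n_{r-1}^3$, and let $\tau_1,\tau_2,\dots$ list each colour infinitely often. Put $\omega_t(1)=\omega_t(2)=1$. For $n_{r-1}<k\le n_r$, put
$$\omega_t(k)=\begin{cases}1/n_r&\text{if }t=\tau_r,\\ 1/n_{r-1}&\text{otherwise.}\end{cases}$$
Each $\omega_t$ is nonincreasing, tends to zero and has divergent sum. Let $B_t$ be the Lorentz space with norm $\sum_k\omega_t(k)u^*(k)$, where $u^*$ is the decreasing rearrangement of $|u|$. Its unit vectors form a normalized 1-symmetric basis, and it contains no copy of $c_0$ [LT, §4.e]. For $t=\tau_r$,
$$\phi_t(n_r)\le n_{r-1}+1,\qquad\mu_t(n_r)\ge n_r/n_{r-1}=n_{r-1}^2.$$
This proves (1).

**The admissible case.** The main theorem of [KLS] states that $\mathscr B(E)$ also has a unital, singular, *admissible* extension that splits algebraically but not strongly. The following proof avoids the analysis of separating spaces used there.

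Let $X=\ell_1\oplus\mathbb K$, with right action given by $\theta$ and left action
$$T\cdot(v,\lambda)=\theta(T)(v,\lambda)+(0,\langle dT,qv\rangle).$$
By (5), $X$ is a bimodule, and the bounded map $\Upsilon(S,T)=(0,\langle dS,dT\rangle)$ equals $\partial\Omega_0$ for the linear map $\Omega_0T=(\rho\,dT,0)$. Give $\mathscr B(E)\oplus X$ the product
$$(S,x)(T,x')=\big(ST,\ S\cdot x'+x\cdot T+\Upsilon(S,T)\big).$$
After an equivalent renorming, this is a unital Banach algebra and a singular, admissible extension of $\mathscr B(E)$. A linear section $T\mapsto(T,-\Omega T)$ is multiplicative exactly when $\partial\Omega=\Upsilon$, so $\Omega_0$ gives an algebraic splitting. If a bounded $\Omega=(\Omega_1,\Omega_2)$ satisfied this equation, evaluation at $(T_\xi,T_\eta)$ would give $\langle\xi,q\Omega_1T_\eta\rangle=\langle\xi,\eta\rangle$ for all $\xi,\eta$. Then $\eta\mapsto\Omega_1T_\eta$ would be a bounded linear right inverse of $q$, which is impossible. ∎
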